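\documentclass[12pt,leqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\operatorname{\mathbb{E}}}
\newcommand{\PP}{\operatorname{\mathbb{P}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uX}{\underline{X}}
\newcommand{\tb}{\widetilde{b}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\title{Stochastic differential equation with jumps for continuous state branching
processes with immigration and countably many types}
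\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A continuous state branching process with immigration and countably many types is shown
to be the minimal strong solution of its stochastic differential equation with jumps,
without moment conditions or bounds on the parameters. We give a necessary and sufficient
condition for this solution to be pathwise unique.
\end{abstract}

\section{Introduction}

Continuous state branching processes with immigration (CBI processes) go back to Kawazu
and Watanabe \cite{KW}. Dawson and Li \cite{DL1} described the single-type process by a
stochastic differential equation (SDE) with jumps; see also Fu and Li \cite{FL}, and Ma
\cite{Ma} for two types. Barczy, Li and Pap \cite[Theorem 4.6]{BLP} proved that a CBI
process with finitely many types is the pathwise unique strong solution of such an
equation, provided that the initial value and the large jumps have finite first moments.
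Friesen, Jin and R\"udiger \cite{FJR} do not need the moment condition on the immigration.
Without first moments for the branching the process may explode, see Chaumont and
Lamoureux \cite{CL}.

For countably many types, Kyprianou and Palau \cite{KP} constructed the branching process
when the parameters are bounded uniformly in the type. Strong solutions of infinite
systems were obtained by Shiga and Shimizu \cite{SS} for diffusions, and by Bezborodov,
Di Persio, Friesen and Kuchling \cite{BDFK} for systems with jumps, including branching
ones. The latter work is the closest to ours. Its assumptions allow a Gronwall argument in
a weighted $\ell^1$-norm, and uniqueness is obtained in the corresponding space.

Our aim is to decide exactly when the theorem of Barczy, Li and Pap holds for a countable
set of types. We assume no moments, no uniform bounds and no summability over the types,
and we admit all non-negative solutions. The unconditional statement is false, because
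mass may arrive from infinitely remote types in finite time. Our main result, Theorem
\ref{main}, says that pathwise uniqueness fails if and only if the deterministic system
\[
 \dot v\le\varphi(v),\qquad \dot y=J(v)y,\qquad y(0)=0,\qquad
 \int_0^\infty\la\Theta(v),y\ra\,\dd t<\infty
\]
has a solution with $v$ positive and non-increasing, $y\ge0$ and $y\not\equiv0$. Here
$\varphi$ is the branching mechanism, $J_{ij}=-\partial_i\varphi_j$, and
$\Theta_j(v)=\la v,\nabla\varphi_j(v)\ra-\varphi_j(v)$.

In Section \ref{s2} we introduce the parameters and the CBI process. In Section \ref{s3}
we show that whenever the SDE has a solution, it has a smallest one, which is strong and
is the CBI process. In Section \ref{s4} we prove the criterion. We also show that pathwise
uniqueness is equivalent to uniqueness in law, and that it depends neither on the initial
value nor on the immigration. By contrast, the density equation of super-Brownian motion
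is unique in law but not pathwise \cite{SBM}.

Without noise the question is the uniqueness of non-negative solutions of an arbitrary
infinite cooperative linear system, so one cannot expect a single integral test in
general. In Section \ref{s5} we give two explicit results. The first is an analogue of
Widder's theorem \cite{W}. It implies uniqueness among all non-negative solutions when the
death rates and the mean growth rates are bounded above, however strong the diffusion and
the small jumps are. The second is a necessary and sufficient linear test for solutions of
finite total mass, in the spirit of Reuter's test \cite{R} for Kolmogorov's forward
equation. Examples show that branching noise can both restore and destroy uniqueness.
Appendix \ref{app} contains two facts on the martingale problem.

Several of our tools are borrowed. Approximation by finite systems is used in
\cite{SS,BDFK}, and truncation of the jumps in Fang and Li \cite{FaL}. The comparison
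argument is that of \cite{FL,Ma,BLP}. That differences of solutions are again branching
processes when a white noise is used was observed by Dawson and Li \cite{DL2}.

\section{CBI processes with countably many types}\label{s2}

Let $E$ be a finite or countably infinite set, and let $E_1\subset E_2\subset\cdots$ be
finite sets with union $E$. We give $\RR_+^E$ the product topology and the coordinatewise
order, and put $U:=\RR_+^E\setminus\{0\}$. We write $\la x,y\ra:=\sum_ix_iy_i$ and
$|x|:=\sum_ix_i$. The unit vectors are $e_j$, and $\one$ is the vector of ones. The
truncation $x^{[n]}$ has coordinates $x_i\wedge n$ for $i\in E_n$ and $0$ otherwise. By
convention $0\cdot\infty=0$ and $\ee^{-\infty}=0$. Differential equations and inequalities
are meant coordinatewise and almost everywhere, for functions with locally absolutely
continuous coordinates.

\begin{Def}
A tuple $(E,c,\beta,B,\nu,\mu)$ is admissible if $c,\beta\in\RR_+^E$, the real matrix
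$B=(b_{ij})_{i,j\in E}$ has non-negative off-diagonal entries, and $\nu$ and $\mu_j$,
$j\in E$, are Borel measures on $U$ such that for all $j$ and all $i\ne j$,
\[
 \int(1\wedge z_j)\,\nu(\dd z)<\infty,\qquad
 \int(1\wedge z_j)^2\,\mu_j(\dd z)<\infty,\qquad
 \int(1\wedge z_i)\,\mu_j(\dd z)<\infty .
\]
\end{Def}

The parameters are assumed admissible throughout. For $w\in\RR_+^E$ put
\begin{align*}
 \varphi_j(w)&:=c_jw_j^2-\sum_ib_{ij}w_i
   +\int\bigl(\ee^{-\la w,z\ra}-1+w_j(1\wedge z_j)\bigr)\mu_j(\dd z)\in[-\infty,\infty),\\
 \psi(w)&:=\la\beta,w\ra+\int\bigl(1-\ee^{-\la w,z\ra}\bigr)\nu(\dd z).
\end{align*}
The second formula is also used for $w\in[0,\infty]^E$. The function
$a\mapsto\varphi_j(ae_j)$ is finite and continuous, and vanishes at $0$. The function
$\Gamma_j(w):=-\varphi_j(w-w_je_j)\in[0,\infty]$ is non-decreasing in $w$. From
$1-\ee^{-a-b}=1-\ee^{-a}+\ee^{-a}(1-\ee^{-b})$ we get, for every $L\ge1$,
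\begin{equation}\label{Gam}
 0\le\varphi_j(w_je_j)-\varphi_j(w)\le\Gamma_j(w)
 \le\ee^{Lw_j}\bigl(\varphi_j(w_je_j)-\varphi_j(w)\bigr)+\mu_j(z_j>L).
\end{equation}

The parameters \emph{restricted to} a subset of $E$ are obtained by discarding the other
types and projecting the measures. The parameters \emph{of level $n$} are obtained by
restricting to $E_n$ and replacing each jump $z$ by $z^{[n]}$. Their mechanisms are
denoted by $\varphi^n$ and $\psi^n$. Note that $\varphi_j^n(w)\ge\varphi_j(w)$ if
$j\in E_n$ and $w$ vanishes off $E_n$. Vectors indexed by $E_n$ are always extended by
zero.

Let $u^n(t,\lambda)$ solve $\partial_tu^n=-\varphi^n(u^n)$ on $E_n$ with
$u^n(0,\lambda)=\lambda^{[n]}$. We shall see in the proof of Theorem \ref{minimal} that
$u^n$ increases with $n$. Let $u$ be its limit.

\begin{Def}
An $\RR_+^E$-valued Markov process $X$ is a CBI process with the given parameters if for
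all $s,t\ge0$ and $\lambda\in\RR_+^E$,
\begin{equation}\label{CBI}
 \EE\bigl(\ee^{-\la\lambda,X_{s+t}\ra}\mid X_r,\ r\le s\bigr)
 =\exp\Bigl\{-\la u(t,\lambda),X_s\ra-\int_0^t\psi(u(r,\lambda))\,\dd r\Bigr\}.
\end{equation}
\end{Def}

\section{CBI process as the minimal strong solution of an SDE}\label{s3}

On a filtered probability space satisfying the usual hypotheses, let $W_i$ be Brownian
motions, $M$ a Poisson random measure with intensity $\dd s\,\nu(\dd z)$, and $N_j$
Poisson random measures with intensities $\dd s\,\mu_j(\dd z)\,\dd r$ on
$(0,\infty)\times U\times(0,\infty)$. They are independent, and are taken relative to the
filtration. Let $\xi$ be $\cF_0$-measurable with values in $\RR_+^E$. We consider the
system
\begin{equation}\label{SDE}
\begin{aligned}
 X_{t,i}={}&\xi_i+\int_0^t\Bigl(\beta_i+\sum_jb_{ij}X_{s,j}\Bigr)\dd s
   +\int_0^t\sqrt{2c_iX_{s,i}}\,\dd W_{s,i}+\int_0^t\!\!\int z_i\,M(\dd s,\dd z)\\
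 &+\int_0^t\!\!\iint(1\wedge z_i)1_{\{r\le X_{s-,i}\}}\,\widetilde N_i(\dd s,\dd z,\dd r)\\
 &+\sum_j\int_0^t\!\!\iint(z_i-\delta_{ij})^+1_{\{r\le X_{s-,j}\}}\,N_j(\dd s,\dd z,\dd r),
 \qquad i\in E,
\end{aligned}
\end{equation}
where $\widetilde N_i$ is the compensated measure.

\begin{Def}
A solution is an adapted $\RR_+^E$-valued process with c\`adl\`ag coordinates for which
the series in \eqref{SDE} converge and \eqref{SDE} holds. It is strong if it is adapted to
the augmented filtration of $\xi$ and the noises. Given the law of $\xi$, pathwise
uniqueness means that, on any filtered space, two solutions with the same $\xi$ and the
same noises are indistinguishable.
\end{Def}

For finite $E$ and under the assumptions of the next theorem, \eqref{SDE} is the equation
of \cite{BLP} with the compensators rearranged.

\begin{Thm}[{\cite[Theorem 4.6]{BLP}}]\label{BLPthm}
Let $E$ be finite, let $\EE|\xi|<\infty$, and let $|z|1_{\{|z|>1\}}$ be integrable with
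respect to $\nu$ and every $\mu_j$. Then \eqref{SDE} has a pathwise unique strong
solution. It satisfies \eqref{CBI} with $u$ the solution of $\partial_tu=-\varphi(u)$,
$u(0,\lambda)=\lambda$.
\end{Thm}

This applies to the parameters of level $n$, the initial value $\xi^{[n]}$ and the images
of our noises. Call the solution $X^n$. Its mean is locally bounded in time.

\begin{Lem}\label{comp}
Let $X$ be non-negative, adapted and c\`adl\`ag. Suppose that its coordinates in $E_n$
satisfy the equations for $X^n$ with non-negative non-decreasing adapted processes added
on the right. Then $X^n\le X$.
\end{Lem}

\begin{proof}
Take convex $C^2$ functions $\phi_k\uparrow x^+$ which vanish on $(-\infty,0]$ and satisfy
$0\le\phi_k'\le1$ and $x\phi_k''(x)\le1/k$. Put $D:=X^n-X$ and apply It\^o's formula to
$\phi_k(D_i)$, $i\in E_n$. Split each jump into its compensated part, its uncompensated
part and the jump of the added process, in this order.

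The added process can only decrease $\phi_k(D_i)$. The Brownian term contributes a drift
of at most $c_i/k$. The compensated jumps contribute nothing when $D_i\le0$. When $D_i>0$
they are upward and have rate $D_i\mu_i(\dd z)$, so by Taylor's formula they contribute at
most $k^{-1}\int(1\wedge z_i)^2\mu_i(\dd z)$. The remaining terms contribute at most
\[
 \sum_{j\in E_n}\Bigl(|b_{ij}|+\int(z_i^{[n]}-\delta_{ij})^+\mu_j(\dd z)\Bigr)D_j^+ .
\]
Localize, take expectations and let $k\to\infty$. The function
$m(t):=\sum_{i\in E_n}\EE D_{t,i}^+\le\EE|X_t^n|$ satisfies
$m(t)\le C\int_0^tm(s)\,\dd s$, and hence vanishes.
\end{proof}

In particular $X^n\le X^{n+1}$. Put $\uX:=\lim_nX^n$, with values in $[0,\infty]^E$. We
write $\uX^j$ for this process when $\xi=e_j$, $\beta=0$ and $\nu=0$.

A \emph{weight} is a function $g:\RR_+\to\RR_+^E$ with non-increasing coordinates. Put
\[
 H_g(X):=\int_0^\infty\la g(t),X_t\ra\,\dd t,\qquad
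 V_jg(s):=-\log\EE\exp\bigl\{-H_{g(s+\cdot)}(\uX^j)\bigr\}.
\]
Let $\gamma_{ii}:=1$ and $\gamma_{ij}:=b_{ij}+\int(1\wedge z_i)\mu_j(\dd z)$ for $j\ne i$,
and define the weights $g^{i,T}_j(t):=\gamma_{ij}1_{[0,T]}(t)$. A sum of non-negative
jumps bounded by $1$ is almost surely finite if and only if its compensator is. So every
solution satisfies
\begin{equation}\label{F}
 H_{g^{i,T}}(X)<\infty\quad\text{almost surely, for all $i\in E$ and $T>0$.}
\end{equation}
Finally, let $V^ng$ be the solution of $\dot w=\varphi^n(w)-g$ on $E_n\times[0,n]$ with
$w(n)=0$, extended by zero. It exists and is non-negative, since $\varphi^n$ is locally
Lipschitz, $-\varphi^n_j(w)\le C|w|$, and $\varphi_j^n(w)\le0$ when $w_j=0$.

\begin{Thm}\label{minimal}
For every weight $g$ we have $V^ng\uparrow Vg$ and
\begin{equation}\label{Lap}
 \EE\bigl(\ee^{-H_g(\uX)}\mid\xi\bigr)
 =\exp\Bigl\{-\la Vg(0),\xi\ra-\int_0^\infty\psi(Vg(t))\,\dd t\Bigr\}.
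\end{equation}
The SDE \eqref{SDE} has a solution on some probability space, with the given initial law,
if and only if $\uX$ satisfies \eqref{F}. In that case $\uX$ is a strong solution and a
CBI process, and $\uX\le X$ for every solution $X$ with the same initial value and noises.
\end{Thm}

\begin{proof}
By It\^o's formula,
\[
 \exp\Bigl\{-\la V^ng(t),X^n_t\ra-\int_0^t\la g,X^n\ra\,\dd s+\int_0^t\psi^n(V^ng)\,\dd s\Bigr\},
 \qquad t\le n,
\]
is a bounded martingale. This gives \eqref{Lap} at level $n$, with $g$ cut off at time
$n$. Thus $V_j^ng(s)$, like $u_j^n(t,\lambda)$, is minus the logarithm of a Laplace
functional of the process of level $n$ started from $e_j$ without immigration. Both
therefore increase with $n$. Monotone convergence yields $V^ng\uparrow Vg$, formula
\eqref{Lap}, and formula \eqref{CBI} for $\uX$.

By Lemma \ref{comp}, a solution dominates the process $\uX$ built from its own noises, and
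so $\uX$ satisfies \eqref{F}. By \eqref{Lap}, this property depends only on the law of
$\xi$.

Conversely, assume \eqref{F} for $\uX$. Then $\int_0^T(\uX_{s,i}-X^n_{s,i})\,\dd s\to0$.
Hence the diagonal drift and the two martingale terms in the equation for $X^n_i$ converge
locally uniformly in probability. The other terms are non-decreasing processes whose
increments increase with $n$. Their limits are finite by \eqref{F}, so they too converge
locally uniformly. Thus $X_i^n\to\uX_i$ locally uniformly, and $\uX$ is c\`adl\`ag and
solves \eqref{SDE}. It is strong because each $X^n$ is.
\end{proof}

By \eqref{Lap}, a solution exists exactly when the exponent in \eqref{Lap}, evaluated at
$\theta g^{i,T}$, tends to zero almost surely as $\theta\downarrow0$, for all $i$ and $T$.

\begin{Rem}\label{variants}
We shall use two variants of Theorem \ref{minimal}, with the same proof.

(i) The vector $\beta$ may be a step function of time. Then $X^n$ is obtained by
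concatenation, and $\psi$ depends on time.

(ii) The Brownian integral may be replaced by
$\sqrt{2c_i}\int_0^t\int_0^{X_{s,i}}W_i(\dd s,\dd r)$, with independent white noises
$W_i$. We call this the \emph{white noise form}. The proof of Lemma \ref{comp} is
unchanged, and gives pathwise uniqueness at level $n$. Weak existence at level $n$ follows
from Theorem \ref{BLPthm} and Lemma \ref{MP}. The Yamada--Watanabe theorem \cite{K} then
provides $X^n$, with the same law as before.
\end{Rem}

\begin{Def}
A weight $g$ is tame if $H_g(\uX^j)<\infty$ almost surely for all $j$, that is, if
$V(\theta g)(0)\to0$ as $\theta\downarrow0$. The parameters are regular if all $g^{i,T}$
are tame.
\end{Def}

Regularity only says that the equation without immigration can be solved from every unit
vector. Remark \ref{irreg} shows that assuming it loses nothing.

\begin{Lem}\label{Ric}
If $g$ is tame, then $w:=Vg$ is finite and non-increasing, and $\dot w=\varphi(w)-g$. If
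$g^m\downarrow0$ are tame weights, then $Vg^m\downarrow0$, and
$\Gamma_j(Vg^m(t))\downarrow0$ for all $j$ and almost all $t$.
\end{Lem}

\begin{proof}
Finiteness, monotonicity and $Vg^m\downarrow0$ follow from the definition of $V$. For
large $n$ we have $-\int_0^t\varphi^n_j(V^ng)\,\dd s\le V_jg(0)$. Apply \eqref{Gam} at
level $n$ with $L=1$. Monotone convergence gives $\int_0^t\Gamma_j(w)\,\dd s<\infty$. By
\eqref{Gam} and dominated convergence we may now let $n\to\infty$ in the integrated
equation for $V^ng$. This proves $\dot w=\varphi(w)-g$.

It follows that $-\int_0^t\varphi_j(Vg^m)\,\dd s\le V_jg^m(0)\to0$. By \eqref{Gam},
$\lim_m\int_0^t\Gamma_j(Vg^m)\,\dd s\le t\mu_j(z_j>L)$. Let $L\to\infty$.
\end{proof}

\section{CBI process as the pathwise unique solution of an SDE}\label{s4}

A \emph{null solution} is a solution of \eqref{SDE}, on any probability space, with
$\xi=0$, $\beta=0$ and $\nu=0$.

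\begin{Lem}\label{red}
Suppose that \eqref{SDE} has a solution with the given initial law. The following are
equivalent: pathwise uniqueness holds; uniqueness in law holds; every solution is a CBI
process; every null solution vanishes. If $|\uX_t|$ is locally bounded in $t$, the same is
true within the class of solutions with locally bounded total mass.
\end{Lem}

\begin{proof}
Every solution $X$ dominates $\uX$, so $X=\uX$ if and only if the two have the same law.
This proves the equivalence of the first three statements.

Let $Y$ be a non-zero null solution independent of $\uX$. The two processes have no common
jumps, and their characteristics are affine in the state. By Lemma \ref{MP}, $\uX+Y$ is a
solution on an extension of the space. Its law differs from that of $\uX$.

Conversely, let $X$ be a solution. By Lemma \ref{MP} it solves the white noise form on an
extension. Let $\uX'$ be the minimal solution of that equation, and put $Y:=X-\uX'\ge0$.
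The immigration cancels. The process $Y$ makes a jump $z$ at rate
$\sum_jY_{s,j}\mu_j(\dd z)$, and its continuous martingale parts are orthogonal, with
brackets $2c_i\int Y_{s,i}\,\dd s$. So $Y$ is a null solution by Lemma \ref{MP}. If it
vanishes, then $X=\uX'$ is a CBI process.

Both constructions preserve local boundedness of the total mass.
\end{proof}

For $v\in\RR_+^E$ define
\begin{align*}
 J_{ij}(v)&:=b_{ij}-2c_jv_j\delta_{ij}
   +\int\bigl(z_i\ee^{-\la v,z\ra}-\delta_{ij}(1\wedge z_j)\bigr)\mu_j(\dd z)
   \qquad\text{if $v_i>0$},\\
 \Theta_j(v)&:=c_jv_j^2+\int\bigl(1-(1+\la v,z\ra)\ee^{-\la v,z\ra}\bigr)\mu_j(\dd z).
\end{align*}
Thus $J(v)$ is the mean matrix after an Esscher transform by $v$. It is non-increasing in
$v$ and non-negative off the diagonal. The function $\Theta_j$ is non-decreasing, and it
is comparable to $c_jv_j^2+\int(1\wedge\la v,z\ra)^2\mu_j(\dd z)$ up to absolute
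constants.

\begin{Def}\label{pair}
Functions $v,y:\RR_+\to\RR_+^E$ form an entrance pair if
\begin{enumerate}
 \item[(i)] every $v_j$ is strictly positive and non-increasing, and $\dot v\le\varphi(v)$;
 \item[(ii)] $\dot y=J(v)y$, $y(0)=0$ and $y\not\equiv0$;
 \item[(iii)] $\int_0^\infty\la\Theta(v(t)),y(t)\ra\,\dd t<\infty$.
\end{enumerate}
\end{Def}

Under (i), $\Gamma_j(v)$ is locally integrable by \eqref{Gam}. So is $J_{jj}(v)$, because
locally in time $|J_{jj}(v)|\le C+\Gamma_j(v)$. The off-diagonal entries of $J(v)$ are
locally bounded. Since $-\varphi(v)=J(v)^\top v+\Theta(v)$, condition (i) gives
\begin{equation}\label{exc}
 \dot v+J(v)^\top v\le-\Theta(v).
\end{equation}
For finitely supported $w\in\RR_+^E$ put
\begin{align*}
 R_j(w)&:=-\varphi_j(w)-(J(v)^\top w)_j\\
 &\phantom{:}=c_jw_j(2v_j-w_j)
  +\int\bigl(1-\ee^{-\la w,z\ra}-\la w,z\ra\ee^{-\la v,z\ra}\bigr)\mu_j(\dd z).
\end{align*}
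The function $b\mapsto1-\ee^{-b}-b\ee^{-a}$ vanishes at $0$, increases up to $b=a$ and
then decreases. Hence
\begin{equation}\label{R}
 R(w)\le\Theta(v)\quad\text{for all $w$},\qquad R(w)\ge0\quad\text{if $w\le v$}.
\end{equation}

\begin{Lem}\label{nec}
If the parameters are regular and there is a non-zero null solution $Y$, then there is an
entrance pair. One can take $v=Vf$, where the weight $f$ lies below any prescribed
strictly positive weight.
\end{Lem}

\begin{proof}
Put $f_i(t):=\sum_k\eps_k1_{\{i\in E_k,\,t\le k\}}$ with $\eps_k>0$. If the $\eps_k$
decrease fast enough, the Borel--Cantelli lemma shows that $f$ is tame and that
$H_f(Y)<\infty$ almost surely. This remains true if $f$ is replaced by its minimum with
another strictly positive weight. By Lemma \ref{Ric}, $v:=Vf$ satisfies (i).

\emph{Step 1: an energy bound.} Put $v^n:=V^nf$ and
\[
 Z^n_t:=\exp\Bigl\{-\la v^n(t),Y_t\ra-\int_0^t\la f,Y\ra\,\dd s\Bigr\},\qquad
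 A^n:=\sum_jY_j\bigl(\dot v_j^n+f_j-\varphi_j(v^n)\bigr).
\]
Every term of $A^n$ is non-negative. For $j\in E_n$ and $t<n$ this is
$\varphi_j^n\ge\varphi_j$. Otherwise $v_j^n=0$, and so $\varphi_j(v^n)\le0$. By It\^o's
formula $Z^n$ has drift $-Z^nA^n$, and is therefore a bounded supermartingale with limit
$\ee^{-H_f(Y)}$. Consequently
\[
 Z_t^n\downarrow Z_t\ge\EE\bigl(\ee^{-H_f(Y)}\mid\cF_t\bigr)>0 .
\]
The drift of $\sqrt{Z^n}$ is
$-\sqrt{Z^n}\bigl(\frac12A^n+\la\frac12\varphi(v^n)-\varphi(\frac12v^n),Y\ra\bigr)$.
Moreover,
\[
 \tfrac12\varphi_j(w)-\varphi_j(\tfrac12w)
 =\tfrac14c_jw_j^2+\tfrac12\int\bigl(1-\ee^{-\la w,z\ra/2}\bigr)^2\mu_j(\dd z)
 \ge\tfrac14\Theta_j(w),
\]
because $1-(1+a)\ee^{-a}\le2(1-\ee^{-a/2})^2$, as one sees by differentiating. Hence
\begin{equation}\label{energy}
 \EE\int_0^\infty\sqrt{Z^n}\,\bigl(\tfrac12A^n+\tfrac14\la\Theta(v^n),Y\ra\bigr)\dd t\le1 .
\end{equation}
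Define $y^0_i(t):=\EE(Y_{t,i}Z_t)\le1/v_i(t)$. Since $Z>0$, the function $y^0$ is non-zero
on a set of positive measure. Since $Z\le\sqrt{Z^n}$, monotone convergence in
\eqref{energy} gives $\int_0^\infty\la\Theta(v),y^0\ra\,\dd t\le4$.

\emph{Step 2: the equation for $y^0$.} Let $i\in E_n$ and $t<n$. On $[0,t]$ the function
$v^n_i$ is bounded away from zero, so $Y_iZ^n\le C\sqrt{Z^n}$. The drift of the bounded
process $Y_iZ^n$ is $Z^n\bigl((J(v^n)Y)_i-Y_iA^n\bigr)$. The diagonal term is bounded, and
the last term is integrable by \eqref{energy}. The remaining terms are non-negative, and
are therefore integrable as well. Thus
\[
 \EE(Y_{t,i}Z_t^n)=\int_0^t\sum_jJ_{ij}(v^n)\EE(Y_jZ^n)\,\dd s-L_i^n(t),\qquad
 L_i^n(t):=\EE\int_0^tY_iZ^nA^n\,\dd s .
\]
Both $Z^n$ and $J_{ij}(v^n)$ decrease with $n$, and $J_{ii}(v)$ is locally integrable. By
dominated convergence $L_i^n$ converges to a non-decreasing function $L_i$, and
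\begin{equation}\label{sub}
 y_i^0(t)=\int_0^t(J(v)y^0)_i\,\dd s-L_i(t).
\end{equation}
Changing $y^0$ and $L$ on a countable set, we may assume that $L_i$ is the distribution
function of a measure on $[0,\infty)$. For $m\le n$ we have
$\la v^m,Y\ra Z^n\le\sqrt{Z^n}$, so $\sum_i\int v_i^m\,\dd L_i^n\le2$ by \eqref{energy}.
Letting $n\to\infty$ and then $m\to\infty$ gives $\sum_i\int v_i\,\dd L_i\le2$.

\emph{Step 3: removing the defect.} Let $x^n$ solve the finite linear system
\[
 x^n_i(t)=\int_0^t\sum_{j\in E_n}J_{ij}(v)x^n_j\,\dd s+L_i(t),\qquad i\in E_n .
\]
The system is cooperative, so $x^n$ is non-negative and increases with $n$. Integration by
parts and \eqref{exc} give
\[
 \la v(t),x^n(t)\ra+\int_0^t\la\Theta(v),x^n\ra\,\dd s\le2 .
\]
Hence $x:=\lim x^n$ is finite and solves the same system on all of $E$. By \eqref{sub},
$y:=y^0+x$ satisfies (ii), and the integral in (iii) is at most $6$.
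\end{proof}

\begin{Lem}\label{suf}
If the parameters are regular and there is an entrance pair $(v,y)$, then there is a
non-zero null solution.
\end{Lem}

\begin{proof}
Write $J=J(v)$. For $i\in E_n$ let $a_i^n:=\sum_{j\notin E_n}J_{ij}y_j$ be the inflow of
$y$ from outside $E_n$. By (ii) it is locally integrable, and $\int_0^Ta_i^n\,\dd t\to0$
for fixed $i$ and $T$. Each $J_{ij}y_j$ is the product of a monotone and a continuous
function. So there are non-negative step functions $\beta^n\le a^n$, vanishing after time
$n$, such that $\int_0^n\la v,a^n-\beta^n\ra\,\dd t\le1/n$.

Let $Y^n$ be the process $\uX$ for the parameters restricted to $E_n$, with $\xi=0$,
$\nu=0$ and $\beta=\beta^n$; see Remark \ref{variants}(i). For absolutely continuous $w$
supported in $E_n$, condition (ii) gives
\begin{equation}\label{Green}
 \int_0^T\la w,a^n\ra\,\dd t
 =\la w(T),y(T)\ra-\int_0^T\sum_{j\in E_n}y_j\,(\dot w+J^\top w)_j\,\dd t .
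\end{equation}

\emph{Step 1: compactness.} Let $g$ be tame and $k\ge n$. Let $w$ be the function $V^kg$
for the parameters restricted to $E_n$. Then $w\le Vg$ by Lemma \ref{comp}, and on $E_n$
we have $-\dot w-J^\top w\le g+R(w)$. By \eqref{R} and \eqref{Gam},
$R_j(w)\le\Theta_j(v)\wedge r_j(g)$, where
\[
 r_j(g):=\sup_{0\le a\le V_jg}|\varphi_j(ae_j)|+\Gamma_j(Vg)+|J_{jj}|\,V_jg .
\]
Use \eqref{Green} with $T=k$, let $k\to\infty$, and apply \eqref{Lap}. This gives
\begin{equation}\label{upper}
 -\log\EE\ee^{-H_g(Y^n)}\le\ell(g):=
 \int_0^\infty\sum_jy_j\bigl(g_j+\Theta_j(v)\wedge r_j(g)\bigr)\dd t
\end{equation}
for every $n$. By Lemma \ref{Ric}, condition (iii) and dominated convergence,
$\ell(g^m)\to0$ whenever $g^m\downarrow0$ are tame and $H_{g^1}(y)<\infty$.

The weights $g^{i,T}$ are tame. Splitting the integral in $\gamma_{ij}$ according to
whether $\la v,z\ra\le1$ gives $\gamma_{ij}\le\ee J_{ij}+4\Theta_j(v)$ for $j\ne i$. Hence
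$H_{g^{i,T}}(y)<\infty$. Apply \eqref{upper} to $m^{-1}g^{i,T}$ and to
$g^{i,T}1_{E\setminus E_m}$. We find that $Y^n$ satisfies \eqref{F}, so that it is a
solution, and that the hypotheses of Lemma \ref{tight} hold. Along a subsequence, $Y^n$
converges in law to a null solution $Y$.

\emph{Step 2: the limit is not zero.} Choose $i$ and $T$ with $y_i(T)>0$, and let $n$ be
large. Let $w$ solve the linear system $\dot w=-J^\top w$ on $E_n\times[0,T]$ with
$w(T)=v_i(T)e_i$. By \eqref{exc}, $0\le w\le v$. The drift of
\[
 \exp\Bigl\{-\la w(t),Y_t^n\ra+\int_0^t\la w,\beta^n\ra\,\dd s\Bigr\}
\]
is this process multiplied by $-\la R(w),Y^n\ra$, which is non-positive by \eqref{R}. So
the process is a supermartingale. With \eqref{Green} we obtain
\[
 \EE\ee^{-v_i(T)Y^n_{T,i}}\le\exp\Bigl\{-\int_0^T\la w,\beta^n\ra\,\dd t\Bigr\}
 \le\ee^{-v_i(T)y_i(T)+1/n}.
\]
A solution has no fixed discontinuities, so the inequality passes to the limit. Therefore
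$\PP(Y_{T,i}>0)>0$.
\end{proof}

\begin{Thm}\label{main}
Let $(E,c,\beta,B,\nu,\mu)$ be admissible and regular, and suppose that \eqref{SDE} has a
solution with the initial law of $\xi$, that is, $\uX$ satisfies \eqref{F}. The following
are equivalent.
\begin{enumerate}
 \item[(a)] The SDE \eqref{SDE} has a pathwise unique strong solution, and this solution
  is a CBI process with the given parameters.
 \item[(b)] Uniqueness in law holds for \eqref{SDE}.
 \item[(c)] Every null solution vanishes.
 \item[(d)] There is no entrance pair.
\end{enumerate}
In particular, these statements depend only on $c$, $B$ and $\mu$.
\end{Thm}

\begin{proof}
Theorem \ref{minimal} and Lemma \ref{red} show that (a), (b) and (c) are equivalent.
Lemmas \ref{nec} and \ref{suf} show that (c) and (d) are equivalent.
\end{proof}

\begin{Rem}\label{irreg}
For parameters which are not regular, let $E^\circ$ be the set of types $j$ for which
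$\uX^j$ satisfies \eqref{F}. If $X$ is a solution, then so is $X_{s+\cdot}$, and Theorem
\ref{minimal} gives $\la V(\theta g^{i,T})(0),X_s\ra\to0$ as $\theta\downarrow0$. Hence
every solution vanishes off $E^\circ$. Applied to $\uX^j$, this shows that $\gamma_{ij}=0$
for $j\in E^\circ$ and $i\notin E^\circ$. So the parameters restricted to $E^\circ$ are
regular and have the same null solutions. Thus Theorem \ref{main} holds for \emph{all}
admissible parameters if (d) is read on $E^\circ$.
\end{Rem}

\section{Special cases}\label{s5}

If $E$ is finite, then $\dot y=J(v)y$, $y(0)=0$ forces $y=0$. So (d) always holds, and
none of the moment conditions of Theorem \ref{BLPthm} is needed for uniqueness.

To treat infinite $E$, introduce the mean matrix $\tB$ and the mean growth rates $m_j$ by
\[
 \tb_{ij}:=b_{ij}+\int(z_i-\delta_{ij})^+\mu_j(\dd z),\qquad m_j:=\sum_i\tb_{ij}.
\]

\begin{Lem}\label{exist}
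If $\sup_jm_j\le\alpha-1$ for some $\alpha\ge1$, then the parameters are regular and
$\EE|\uX_t^j|\le\ee^{(\alpha-1)t}$. If in addition
\begin{equation}\label{data}
 |\xi|<\infty\ \text{ almost surely},\qquad|\beta|+\int(1\wedge|z|)\,\nu(\dd z)<\infty,
\end{equation}
then $\uX$ is a solution with locally bounded total mass.
\end{Lem}

\begin{proof}
Assume \eqref{data}, which covers the case of $\uX^j$. Condition on $\xi$ and $M$, and put
$I_t:=|\beta|t+\int_0^t\int|z|\,M(\dd s,\dd z)<\infty$. Then
$\ee^{-(\alpha-1)t}|X^n_t|+I_T-I_t$, $t\le T$, is a non-negative supermartingale. This
bounds the conditional mean of $|X_t^n|$ and the conditional tail of
$\sup_{t\le T}|X_t^n|$, uniformly in $n$. Taking conditional expectations in the $i$-th
equation then bounds the conditional mean of $H_{g^{i,T}}(X^n)$, uniformly in $n$. Now use
Theorem \ref{minimal}.
\end{proof}

First we consider uniqueness without any growth restriction on the solutions. An
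\emph{ancestral line} is a sequence of types $j_0,j_1,\ldots$ with
$\gamma_{j_nj_{n+1}}>0$ for all $n$. We write $x^-:=\max\{-x,0\}$.

\begin{Thm}\label{Widder}
Suppose that one of the following holds, and define the death rates $q_j$ accordingly:
\begin{enumerate}
 \item[(a)] $\sup_jm_j<\infty$, and $q_j:=(b_{jj})^-$;
 \item[(b)] the parameters are regular, and
  $q_j:=\bigl(b_{jj}-\int(1\wedge z_j)\mu_j(\dd z)\bigr)^-$ is finite for all $j$.
\end{enumerate}
If $\sum_n(1+q_{j_n})^{-1}=\infty$ along every ancestral line, in particular if the $q_j$
are bounded, then pathwise uniqueness holds among all solutions of \eqref{SDE}.
\end{Thm}

\begin{proof}
Otherwise Lemmas \ref{red} and \ref{nec} provide an entrance pair with $v=Vf$. In case (a)
we take $f\le\ee^{-\alpha t}\one$, so that $v\le\one$ by Lemma \ref{exist} and Jensen's
inequality. Put
\[
 k_j:=2c_jv_j+\int(1\wedge z_j)\bigl(1-\ee^{-\la v,z\ra}\bigr)\mu_j(\dd z)\ \text{ in case (a)},
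 \qquad k_j:=2c_jv_j\ \text{ in case (b)}.
\]
In both cases $J(v)=P-\operatorname{diag}(q+k)$, where all entries of $P$ are non-negative
and non-decreasing in time. Each $k_j$ is non-increasing and locally integrable, and
$k_jv_j\le C\Theta_j(v)$ with an absolute constant $C$.

Fix $i$ and $t$ with $y_i(t)>0$. By Duhamel's formula,
\[
 y_j(r)=\int_0^r\sum_lP_{jl}(s)\,y_l(s)\,\ee^{-\int_s^r(q_j+k_j)}\,\dd s .
\]
Divided by $y_j(r)$, the integrand is a probability density in $(s,l)$. This defines a
Markov chain $(t_n,j_n)$ with $(t_0,j_0)=(t,i)$ and $t_0>t_1>\cdots>0$, whose types form
an ancestral line. Its first $n$ steps have density $\rho_n/y_i(t)$, where
\[
 \rho_n=y_{j_n}(t_n)\prod_{l=0}^{n-1}P_{j_lj_{l+1}}(t_{l+1})
   \exp\Bigl\{-\int_{t_{l+1}}^{t_l}(q_{j_l}+k_{j_l})\Bigr\}.
\]
The probability that $j_l=j$ and $t_{l+1}<r<t_l$ for some $l$ is $y_j(r)G_j(r)/y_i(t)$.
Here $G$ is the sum of the Duhamel series for $\dot G=-J(v)^\top G$, $G(t)=e_i$, that is,
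the minimal non-negative solution. By \eqref{exc}, $G\le v/v_i(t)$. Hence
$\kappa:=\sum_l\int_{t_{l+1}}^{t_l}k_{j_l}$ satisfies
\[
 \EE\kappa\le\frac{1}{v_i(t)y_i(t)}\int_0^t\sum_jk_jv_jy_j\,\dd r<\infty .
\]

Now keep the types and $t_n$ fixed. For $1\le l<n$ multiply the gap $t_l-t_{l+1}$ by
$1+\eps_l$, where $\eps_l:=(1+q_{j_l})^{-1}$, and move $t_0$ to $2t$. This maps the paths
from $(t,i)$ injectively to paths from $(2t,i)$, with Jacobian
$\prod_{l=1}^{n-1}(1+\eps_l)$. No time decreases, so no factor $P$ decreases. Over the
gaps with $l\ge1$, the integral of $q$ grows by at most $t$, and the integral of $k$ at
most doubles. The gap $l=0$ costs at most $\int_0^{2t}(q_i+k_i)$. So $\rho_n$ is
multiplied by at least $C_1^{-1}\exp\{-\sum_{l<n}\int_{t_{l+1}}^{t_l}k_{j_l}\}$, with
$C_1$ independent of $n$. Since the paths from $(2t,i)$ have total weight $y_i(2t)$,
\[
 \EE\Bigl(\ee^{-\kappa}\prod_{l=1}^{n-1}(1+\eps_l)\Bigr)\le C_1\,\frac{y_i(2t)}{y_i(t)}
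 \qquad\text{for all $n$.}
\]
Thus $\sum_l\eps_l<\infty$ almost surely, contrary to the assumption.
\end{proof}

Next we consider solutions of finite total mass. The migration rates, the coefficients
$c_j$ and the intensities of the small jumps may all be unbounded. The strength of the
noise at type $j$ is measured by
\[
 \sigma_j:=c_j+\int\bigl(|z|\wedge|z|^2\bigr)\mu_j(\dd z).
\]

\begin{Thm}\label{Reuter}
Assume \eqref{data}, $\sup_j|m_j|\le\alpha-1<\infty$ and
$\sup_j\int|z|1_{\{|z|>1\}}\mu_j(\dd z)<\infty$. Assume also that the Markov chain which
jumps from $j$ to $i\ne j$ at rate $\tb_{ij}$ does not explode. Then pathwise uniqueness
holds among solutions with locally bounded total mass if and only if there is no non-zero
$y\in\RR_+^E$ such that
\begin{equation}\label{test}
 \sum_j(1+\sigma_j)y_j<\infty\qquad\text{and}\qquad
 \eta:=\tB y-\alpha y\ \text{ is non-negative and summable.}
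\end{equation}
\end{Thm}

\begin{proof}
By Lemmas \ref{exist} and \ref{red} it suffices to consider null solutions. Put
$\chi(a):=\ee^{-a}-1+a$ and $\Phi_j(w):=c_jw_j^2+\int\chi(\la w,z\ra)\mu_j(\dd z)$. Then
$\varphi(w)=\Phi(w)-\tB^\top w$ for bounded $w$, and $\Phi_j(\one)$ is comparable to
$\sigma_j$ up to absolute constants.

Let $\tB_n$ be the restriction of $\tB$ to $E_n$, and $G_n:=(\alpha-\tB_n)^{-1}$. These
matrices are non-negative, increase with $n$, and have column sums at most $1$. Put
$h^n:=G_n^\top(\alpha\one-m)$. If $\zeta_n$ is the exit time of the Markov chain from
$E_n$, the Feynman--Kac formula gives $0\le1-h_j^n\le\EE_j\ee^{-\zeta_n}$. Therefore
\begin{equation}\label{cut}
 h^n\uparrow\one,\qquad\tB^\top h^n\ge-2\alpha\one\quad\text{on all of $E$.}
\end{equation}

Suppose first that $Y$ is a non-zero null solution with locally bounded mass. Put
$\tau:=K\wedge\inf\{t:|Y_t|>K\}$, with $K$ so large that
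$y:=\EE\int_0^\tau\ee^{-\alpha t}Y_t\,\dd t\ne0$. Clearly $|y|<\infty$. We have
$|Y_{\tau-}|\le K$, and the bound on the large jumps gives $\EE|Y_\tau|<\infty$. Taking
expectations in the equation for $\ee^{-\alpha t}Y_t$ shows that
$\tB y-\alpha y=\EE(\ee^{-\alpha\tau}Y_\tau)$, which is non-negative and summable.

For $S:=\la h^n,Y\ra$, the drift of $\chi(S)$ is
$\chi'(S)\la\tB^\top h^n,Y\ra+\ee^{-S}\la\Phi(h^n),Y\ra$. By \eqref{cut},
\[
 \ee^{-K}\la\Phi(h^n),y\ra\le\EE|Y_\tau|+2\alpha K^2 .
\]
Letting $n\to\infty$ proves \eqref{test}.

Conversely, let $y\ne0$ satisfy \eqref{test}. For $i\in E_n$ put
$\beta_i^n:=\sum_{j\notin E_n}\tb_{ij}y_j$, so that $\beta^n=(\alpha-\tB_n)y+\eta$ on
$E_n$. Let $Y^n$ be the solution for the parameters restricted to $E_n$, with $\xi=0$,
$\nu=0$ and $\beta=\beta^n$. Then on $E_n$,
\begin{equation}\label{mean}
 \alpha\int_0^\infty\ee^{-\alpha t}\EE Y^n_t\,\dd t=G_n\beta^n=y+G_n\eta
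 \le\bar y:=y+\lim_nG_n\eta,
\end{equation}
and $|\bar y|<\infty$. Letting $n\to\infty$ in $(\alpha-\tB_n)G_n\beta^n\ge0$ gives
$\sum_{j\ne i}\tb_{ij}\bar y_j\le(\alpha-\tb_{ii})\bar y_i$. Since
$\gamma_{ij}\le\tb_{ij}$ for $j\ne i$, Lemma \ref{tight} applies. Let $Y$ be a limit
point, which is a null solution.

By \eqref{mean} and Fatou's lemma,
$\EE\int_0^t\bigl(|Y|+\sum_j|\tb_{ij}|Y_j\bigr)\dd s<\infty$. So
$Y_i-\int(\tB Y)_i\,\dd s$ is a martingale. By \eqref{cut},
$\la h^n,Y\ra+2\alpha\int|Y|\,\dd s$ is a non-negative submartingale. Apply Doob's
inequality up to any time $t$ with $\EE|Y_t|<\infty$, and let $n\to\infty$. This shows
that $|Y|$ is locally bounded.

It remains to see that $Y\ne0$. Choose $i$ and $T$ with $Ty_i>|y|$, and let
$g(t):=\theta\ee^{-\alpha t}1_{[0,T]}(t)e_i$. For large $n$, let $w$ be the function $Vg$
for the parameters restricted to $E_n$. Then $w(T)=0$, and $w\le\theta\one$ by Jensen's
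inequality. From $\beta^n\ge(\alpha-\tB_n)y$ and Lemma \ref{Ric},
\begin{align*}
 \int_0^T\ee^{\alpha t}\la w,\beta^n\ra\,\dd t
 &\ge\int_0^T\ee^{\alpha t}\sum_{j\in E_n}y_j\bigl(\alpha w_j+\dot w_j+g_j-\Phi_j(w)\bigr)\dd t\\
 &\ge\theta\bigl(Ty_i-|y|\bigr)-T\ee^{\alpha T}\la\Phi(\theta\one),y\ra .
\end{align*}
By \eqref{test} and dominated convergence, the last term is $o(\theta)$. So for small
$\theta$ the right-hand side is positive, and it does not depend on $n$. By \eqref{Lap},
$\EE\ee^{-H_g(Y)}<1$.
\end{proof}

\begin{Ex}[Noise can restore uniqueness]\label{death}
Let $E=\ZZ_+$, $q_0=0$ and $q_j>0$ for $j\ge1$, and consider
\[
 \dd X_{t,j}=(q_{j+1}X_{t,j+1}-q_jX_{t,j})\,\dd t+\sqrt{2c_jX_{t,j}}\,\dd W_{t,j},
 \qquad|\xi|<\infty .
\]
Pathwise uniqueness holds among solutions with locally bounded total mass if and only if
\[
 \sum_{j\ge1}\frac{1+c_j}{q_j}=\infty .
\]
Indeed, apply Theorem \ref{Reuter} with $\alpha=1$. If $y\ne0$ satisfies \eqref{test},
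then $q_jy_j$ is non-decreasing and eventually positive, so the series converges. If the
series converges, define $y_0=1$ and $q_{j+1}y_{j+1}=(1+q_j)y_j$. Then $q_jy_j$ is
bounded, and \eqref{test} holds with $\eta=0$.

For $q_j=j^2$, uniqueness in this class therefore fails when $c_j=1$ and holds when
$c_j=j$. For bounded $c_j$, the series condition of Theorem \ref{Widder} is necessary as
well as sufficient in this example.
\end{Ex}

\begin{Ex}[Noise can destroy uniqueness]
Take the previous system with $q_j=j^2$ and $c_j=0$. Add types $j'$, $j\ge1$, and a type
$*$, with
\[
 \dd X_{t,j'}=q_jX_{t,j}\,\dd t+\sqrt{2c_{j'}X_{t,j'}}\,\dd W_{t,j'},\qquad
 \dd X_{t,*}=\sum_jX_{t,j'}\,\dd t .
\]
Each type has descendants of only finitely many types, so the parameters are regular. If
all $c_{j'}=0$, a null solution satisfies $X_{j'}=\sum_{l<j}X_l$. The last series then
diverges unless $X=0$, so pathwise uniqueness holds.

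Now let $c_{j'}=4^j$. Let $X_{t,j}$ be the probability that the pure death chain with rates
$q_j$, started from infinity, is at $j$ at time $t$. Then
$\int_0^\infty q_jX_{t,j}\,\dd t=1$ for $j\ge1$. Solve the one-dimensional equations for
$X_{j'}$ from zero. The solution of $\dot w=4^jw^2-1$, $w(T)=0$, is at most $2^{-j}$, and
therefore
\[
 \EE\Bigl(1-\exp\Bigl\{-\int_0^TX_{t,j'}\,\dd t\Bigr\}\Bigr)\le2^{-j}.
\]
Hence $\sum_j\int_0^TX_{t,j'}\,\dd t<\infty$ almost surely, and we have a non-zero null
solution. So no criterion can be formulated in terms of the mean matrix alone.
\end{Ex}

\appendix
\section{The martingale problem}\label{app}

A \emph{test function} is a bounded $C^2$ function $F$ with bounded first and second
derivatives, which depends only on the coordinates in a finite set $I$. Put
\[
 \cA_jF(x):=c_j\partial_j^2F(x)+\sum_ib_{ij}\partial_iF(x)
 +\int\bigl(F(x+z)-F(x)-(1\wedge z_j)\partial_jF(x)\bigr)\mu_j(\dd z).
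\]
These functions are continuous, and
\begin{equation}\label{Abound}
 |\cA_jF|\le C_F\sum_{i\in I}\gamma_{ij},\qquad j\in E .
\end{equation}
Let $\cA F(x):=\sum_jx_j\cA_jF(x)+\la\beta,\nabla F(x)\ra+\int(F(x+z)-F(x))\,\nu(\dd z)$.

\begin{Lem}\label{MP}
For an adapted c\`adl\`ag process $X$ in $\RR_+^E$ satisfying \eqref{F}, the following are
equivalent: $F(X_t)-\int_0^t\cA F(X_s)\,\dd s$ is a local martingale for every test
function $F$; $X$ solves \eqref{SDE} on an extension of the space; $X$ solves the white
noise form on an extension of the space.
\end{Lem}

\begin{proof}
Either equation implies the first statement by It\^o's formula. Conversely, the first
statement identifies the characteristics of every finite set of coordinates
\cite[Theorem II.2.42]{JS}. Thus the jump measure of $X$ on $U$ has compensator
$\dd s\,(\nu+\sum_jX_{s-,j}\mu_j)(\dd z)$, and the continuous martingale parts are
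orthogonal with brackets $2c_i\int X_{s,i}\,\dd s$.

On an extension, these parts are integrals with respect to independent Brownian motions
\cite[Theorem II.7.1$'$]{IW} or white noises \cite{EM}. The jump measure is obtained from
Poisson measures $M$ and $N_j$ by the thinning in \eqref{SDE}; this is
\cite[Theorem II.7.4]{IW}, which allows a standard Borel space of marks. The canonical
representation of $X_i$ is then the $i$-th equation. For finite $E$ the same construction
is carried out in the proof of \cite[Theorem 3.7]{BLP}.
\end{proof}

\begin{Lem}\label{tight}
Let $Y^n$ be a solution for the parameters restricted to $E_n$, with $\xi=0$, $\nu=0$ and
a deterministic step function $\beta^n$ in place of $\beta$. Suppose that for all $i$ and
$T$:
\begin{enumerate}
 \item[(i)] $\int_0^T\beta_i^n\,\dd t\to0$;
 \item[(ii)] the variables $H_{g^{i,T}}(Y^n)$ are bounded in probability;
 \item[(iii)] $\int_0^T\sum_{j\notin E_m}\gamma_{ij}Y^n_{t,j}\,\dd t\to0$ in probability
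  as $m\to\infty$, uniformly in $n$.
\end{enumerate}
Then $(Y^n)$ is tight in the Skorokhod space $D(\RR_+,\RR_+^E)$, and every limit point is
a null solution.
\end{Lem}

\begin{proof}
Let $w(t):=\eps(T+1-t)e_i$, with $\eps>0$ so small that $\eps+\varphi_i(w)\le1$ on
$[0,T+1]$. Then $\exp\{-\la w(t),Y_t^n\ra-\int_0^tY^n_{s,i}\,\dd s\}$ is a supermartingale
on this interval. Optional stopping gives
\[
 \PP\Bigl(\sup_{t\le T}Y^n_{t,i}>K,\ \int_0^{T+1}Y^n_{s,i}\,\dd s\le L\Bigr)\le\ee^{L-\eps K}.
\]
By (ii), the suprema of each coordinate are bounded in probability. This is compact
containment in $\RR_+^E$.

For a test function $F$ and large $n$, the process
\[
 \mathcal M^n_t:=F(Y_t^n)-\int_0^t\Bigl(\sum_jY_{s,j}^n\,\cA_jF(Y_s^n)
   +\la\beta^n(s),\nabla F(Y_s^n)\ra\Bigr)\dd s
\]
is a local martingale with jumps bounded by $2\sup|F|$. On $[0,T]$, the terms with
$j\in E_m$ give a Lipschitz process whose Lipschitz constant is bounded in probability. By
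\eqref{Abound}, (i) and (iii), the total variation of the rest is small in probability for
large $m$ and $n$. The same argument applied to $F^2$ controls the predictable bracket of
$\mathcal M^n$. So $F(Y^n)$ is tight \cite[Theorem VI.4.13]{JS}, and therefore $Y^n$ is
tight \cite[Theorem 3.9.1]{EK}.

A limit point $Y$ starts from zero. By Fatou's lemma it satisfies \eqref{F} and the tail
bounds in (iii). The terms with $j\in E_m$ are continuous functionals of the path. Hence,
along the subsequence, $\mathcal M^n$ converges jointly with $Y^n$ to
$F(Y_t)-\int_0^t\sum_jY_{s,j}\,\cA_jF(Y_s)\,\dd s$. A limit in law of local martingales
with uniformly bounded jumps is a local martingale \cite[Section IX.1]{JS}. Lemma \ref{MP}
completes the proof.
\end{proof}

\end{document}
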